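\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Essential dimension and Artin--Schreier equations]
{Essential dimension of finite groups\\ and Artin--Schreier equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Reichstein and Vistoli showed that, in characteristic $p>0$, the essential
dimension at $p$ of a smooth finite algebraic group is $1$ if $p$ divides its
order, and $0$ if not. We give a short elementary proof. It consists of one
triangular change of basis in a splitting field of the torsor, found by
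solving Artin--Schreier equations one at a time.
\end{abstract}

\subjclass[2020]{20G15, 14G17, 12F10}
\keywords{Essential dimension, $p$-closed field, Artin--Schreier equation}

\maketitle

\section{Introduction}

Consider an algebraic group $G$ over a field $F$ and a $G$-torsor $\tau$ over a
field $K \supset F$. The essential dimension $\ed_F(\tau)$ is the minimum of
$\trdeg(K_0/F)$ over the fields $F \subset K_0 \subset K$ to which $\tau$
descends. For a prime $p$, a field is \emph{$p$-closed} if all of its finite
extensions have $p$-power degree, that is, if its absolute Galois group is a
pro-$p$-group. The largest value of $\ed_F(\tau)$ among $G$-torsors over
$p$-closed fields containing $F$ is denoted by $\ed_F(G;p)$ and called the
essential dimension of $G$ at $p$.

When $G$ is a constant finite group and $F$ has a primitive $p$-th root of
unity, N.~A.~Karpenko and A.~S.~Merkurjev~\cite{km} identified $\ed_F(G;p)$ with
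the least dimension of a faithful $F$-representation of a Sylow $p$-subgroup of
$G$. In characteristic $p$ the answer, due to Z.~Reichstein and A.~Vistoli, is
quite different.

\begin{theorem}[{\cite[Theorem 1]{rv}}] \label{thm.main}
For every smooth finite algebraic group $G$ over a field $F$ of characteristic
$p>0$,
\[ \ed_F(G;p) = \begin{cases} 1 & \text{if } p \mid |G|, \\
0 & \text{if } p \nmid |G|. \end{cases} \]
\end{theorem}

The substance of the theorem is the inequality $\ed_F(G;p) \leqslant 1$.
In~\cite{rv} it is reduced to constant groups by twisting $p$-compressions, and
then to $p$-groups. Next, a faithful $G$-curve with a smooth fixed point is
constructed. This is done either by embedding $G$ in the Nottingham group and
applying the Harbater--Katz--Gabber theorem, or by solving an embedding problem
over a field of $p$-cohomological dimension $\leqslant 1$ and applying
Frattini's theorem. The $p$-versality criterion of A.~Duncan and
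Reichstein~\cite{dr} then gives the bound.

The proof in this note needs none of these reductions or theorems. We show that
a finite Galois extension of a $p$-closed field $K$ of characteristic $p$ has a
basis $w_1,\dots,w_n$ satisfying
\begin{equation} \label{e.normal}
w_i^p - w_i = \sum_{j<i} t^{m_{ij}} w_j \qquad (i = 1, \dots, n)
\end{equation}
for a single element $t \in K$ and some positive integers $m_{ij}$. Such a basis
is algebraic over $\FF_p(t)$, and the bound follows for all $G$ at once,
constant or not. The prerequisites are Galois theory and the basic properties of
places of a function field in one variable.

Several of the ingredients have a history. Describing $p$-extensions by
unitriangular matrices up to Frobenius conjugation is an idea of
E.~Inaba~\cite{inaba}; see R.~Bell~\cite{bell}, where the triangular shape of the
resulting equations is also used. As in~\cite{rv}, a totally ramified point on a
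curve is essential, but we do not need $G$ to act on the curve. Rapidly
increasing pole orders are a known way to make an Artin--Schreier tower totally
ramified; see G.~G.~Elder and K.~Keating~\cite[Section 4]{ek}, who extend work of
E.~Maus using D.~Saltman's generic extensions. They compute ramification breaks,
whereas for our purpose one differentiation is enough. The degree count at the
end of Section~\ref{sect.system} is the argument of J.-L.~Colliot-Th\'el\`ene and
M.~Jarden that $p$-closed fields are large~\cite{ct,jarden}.
A.~Shukla~\cite[Theorem 5.9]{shukla} recently used a similar count, on a twisted
Artin--Schreier--Witt curve, to prove a quantitative form of
Theorem~\ref{thm.main} for $G = \ZZ/p^r\ZZ$ and $F$ algebraically closed.

\section{Galois descent}
\label{sect.descent}

From now on $F$ has characteristic $p > 0$ and $G$ is a smooth finite algebraic
group over $F$. A $G$-torsor over a field $K \supset F$ is the spectrum of an
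\'etale $K$-algebra of dimension $|G|$, so it is split by some finite Galois
extension $L/K$. The torsors split by $L$ are classified by
$H^1(\Gal(L/K), G(L))$, compatibly with extension of the base field;
see~\cite[I.5.2 and III.1]{serre-gc}. This gives the following criterion.

\begin{proposition} \label{prop.descent}
Let $\tau$ be a $G$-torsor over $K$ split by a finite Galois extension $L/K$.
Suppose that, for some $t \in K$, the field $L$ is generated over $K$ by elements
algebraic over $F(t)$. Then $\ed_F(\tau) \leqslant 1$.
\end{proposition}

\begin{proof}
Let $L_0$ be the algebraic closure of $F(t)$ in $L$. The group
$\Gamma = \Gal(L/K)$ preserves $L_0$, and acts faithfully on it because
$L = KL_0$. Thus $L_0$ is Galois, with group $\Gamma$, over
$K_0 = L_0^{\Gamma} \subset K$. Since $G$ is finite over $F$, we have
$G(L_0) = G(L)$. A cocycle $\Gamma \to G(L)$ representing $\tau$ therefore
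defines a torsor over $K_0$ whose pull-back to $K$ is $\tau$. Finally,
$\trdeg(K_0/F) \leqslant 1$.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}
\label{sect.proof}

The upper bound rests on two lemmas about fields of characteristic $p$, which are
proved in Sections~\ref{sect.basis} and~\ref{sect.system}.

\begin{lemma} \label{lem.basis}
A Galois extension $L/K$ of $p$-power degree has a basis $e_1,\dots,e_n$ such
that $e_i^p - e_i \in Ke_1 + \dots + Ke_{i-1}$ for every $i$.
\end{lemma}

\begin{lemma} \label{lem.system}
Let $K$ be perfect and $p$-closed, and let $h_r \in K[X_1,\dots,X_{r-1}]$ for
$r = 1,\dots,N$. Then there are positive integers $m_1,\dots,m_N$ and elements
$t,x_1,\dots,x_N \in K$ such that
\[ x_r^p - x_r + h_r(x_1,\dots,x_{r-1}) = t^{m_r} \qquad (r = 1,\dots,N). \]
\end{lemma}

Let $\tau$ be a $G$-torsor over a $p$-closed field $K \supset F$, split by a
finite Galois extension $L/K$. For a matrix $C$ and a power $q$ of $p$, write
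$C^{(q)}$ for the matrix of $q$-th powers of the entries of $C$. Arrange the basis
of Lemma~\ref{lem.basis} in a column $e$, so that $e^{(p)} = Ae$ with $A$ lower
unitriangular over $K$. If $B = (b_{ij})$ is another lower unitriangular matrix,
then $w = Be$ satisfies
\[ w^{(p)} = B^{(p)} A B^{-1} w . \]
Lower unitriangular matrices multiply by the rule
$(CD)_{ij} = c_{ij} + d_{ij} + \sum_{j<k<i} c_{ik}d_{kj}$ for $i > j$. Hence
\[ (B^{(p)} A B^{-1})_{ij} = b_{ij}^p - b_{ij} + h_{ij} \qquad (i>j), \]
where $h_{ij}$ is a polynomial over $K$ in the entries $b_{kl}$ with
$0 < k-l < i-j$.

List the unknowns $b_{ij}$ in order of increasing $i-j$, and apply
Lemma~\ref{lem.system} over the perfect closure $K'$ of $K$. (This field is
$p$-closed, having the same absolute Galois group as $K$.) We obtain $t \in K'$
and a matrix $B$ over $K'$ for which $w = Be$ satisfies~\eqref{e.normal}.

To return to $K$, choose a power $q > 1$ of $p$ such that $t^q$ and all
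$b_{ij}^q$ lie in $K$. Then
\[ w^{(q)} = B^{(q)} A^{(q/p)} \cdots A^{(p)} A \, e \]
is a $K$-basis of $L$, and it satisfies~\eqref{e.normal} with $t^q$ in place
of $t$. By induction on $i$, each $w_i^q$ is algebraic over $\FF_p(t^q)$.
Proposition~\ref{prop.descent} now gives $\ed_F(\tau) \leqslant 1$. Thus
$\ed_F(G;p) \leqslant 1$.

It remains to decide between $0$ and $1$. The algebra of $\tau$ is a product of
fields whose degrees over $K$ are powers of $p$ with sum $|G|$. If $p \nmid |G|$,
one of these degrees is $1$, so $\tau$ is split. Hence $\ed_F(G;p) = 0$.

Suppose that $p \mid |G|$. Let $u$ be a variable, and let $K$ be the fixed field
of a Sylow pro-$p$-subgroup of the absolute Galois group of $\overline{F}(u)$.
Then $K$ is $p$-closed, and is a union of extensions of $\overline{F}(u)$ of
degree prime to $p$. So $X^p - X - u$ remains irreducible over $K$ and yields a
non-trivial homomorphism
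\[ \Gal(K^{s}/K) \twoheadrightarrow \ZZ/p\ZZ \hookrightarrow G(\overline{F}). \]
As $G$ is constant over $K$, this defines a non-split $G$-torsor. A subfield of
$K$ algebraic over $F$ lies in $\overline{F}$, where all torsors split, so our
torsor descends to no such subfield. Hence $\ed_F(G;p) = 1$. \qed

\section{Proof of Lemma~\ref{lem.basis}}
\label{sect.basis}

We use induction on $[L:K]$, taking $e_1 = 1$ if $L = K$. If $L \neq K$, let
$L_1$ be the fixed field of a central subgroup of order $p$ in $\Gal(L/K)$, and
let $(e_i)$ be a basis of $L_1/K$ of the required kind. By Artin--Schreier theory,
$L = L_1(\alpha)$ with $\alpha^p = \alpha + a$ for some $a \in L_1$. Order the
basis $e_i\alpha^j$ $(0 \leqslant j < p)$ of $L/K$ first by $j$ and then by $i$.
In the identity
\[ (e_i\alpha^j)^p - e_i\alpha^j
 = (e_i^p - e_i)\,\alpha^j + e_i^p\bigl((\alpha+a)^j - \alpha^j\bigr), \]
the first term on the right lies in $\sum_{k<i} K e_k\alpha^j$ and the second in
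$\sum_{l<j} L_1\alpha^l$. Both are $K$-linear combinations of basis elements that
precede $e_i\alpha^j$. \qed

\section{Proof of Lemma~\ref{lem.system}}
\label{sect.system}

We use three standard facts about a function field $E$ in one variable over the
perfect field $K$. Here $v_Q$ and $\kappa(Q)$ denote the normalized valuation and
the residue field of a place $Q$ of $E/K$.

\smallskip
(i) (\cite[II.4]{serre-lf}) If $s$ is a uniformizer at $Q$, then the completion of
$E$ at $Q$ is the $K$-algebra $\kappa(Q)((s))$.

\smallskip
(ii) (\cite[Corollary 3.7.2]{stichtenoth}) In a Galois extension of $E$ of degree
$p$, the ramification index of $Q$ is $1$ or $p$. In the second case there is just
one place above $Q$, and its residue field is $\kappa(Q)$.

\smallskip
(iii) (\cite[Theorem 1.4.11]{stichtenoth}) For every $f \in E^{\times}$ we have
$\sum_Q v_Q(f)\,[\kappa(Q):K] = 0$.

\smallskip
We first solve the system in a function field, and then specialize. Starting from
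the rational function field $E_0 = K(u)$, we will choose $m_r$ and
$E_r = E_{r-1}(y_r)$ so that
\begin{equation} \label{e.tower}
y_r^p - y_r + h_r(y_1,\dots,y_{r-1}) = u^{m_r}
\end{equation}
and so that \emph{$u$ has only one pole $P_r$ in $E_r$, with $\kappa(P_r) = K$}.
The last condition holds for $r = 0$.

Suppose that $E_{r-1}$ has been constructed, and set
$h = h_r(y_1,\dots,y_{r-1})$. A uniformizer $s \in E_{r-1}$ at $P_{r-1}$ gives an
embedding $E_{r-1} \subset K((s)) \subset \overline{K}((s))$. Write $v$ for the
order of a Laurent series and $f'$ for $df/ds$, and set $d = -v(u) > 0$. Note that
$u' \neq 0$. Otherwise $d/ds$ would vanish on $K(u)$, hence on its separable
extension $E_{r-1}$, which contains $s$.

We claim that, for all large $m$ prime to $p$, the equation
\begin{equation} \label{e.step}
y^p - y + h = u^m
\end{equation}
has no solution $y \in \overline{K}((s))$. For large $m$ we have
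$v(u^m - h) = -md$, so a solution would have $v(y) = -md/p$.
Differentiating~\eqref{e.step} gives $m u^{m-1} u' = h' - y'$, and therefore
\[ -(m-1)d + v(u') \;\geqslant\; \min\Bigl\{\, v(h'),\; -\frac{md}{p} - 1 \Bigr\}. \]
Since $d$, $v(u')$ and $v(h')$ do not depend on $m$, this fails for large $m$. The
claim is proved.

Let $m_r$ be such an $m$, and let $y_r$ be a root of~\eqref{e.step}. Then
$y_r \notin E_{r-1}$, so $E_r/E_{r-1}$ is Galois of degree $p$. If $P_{r-1}$ had
ramification index $1$ in $E_r$, then $s$ would be a uniformizer at a place $Q$
above it. By (i), $y_r$ would then give a solution of~\eqref{e.step} in
$\kappa(Q)((s)) \subset \overline{K}((s))$, contrary to the claim. By (ii), there
is thus a single place $P_r$ above $P_{r-1}$, and $\kappa(P_r) = K$. This
completes the construction.

Now apply (iii) to a uniformizer $f \in E_N$ at $P_N$:
\[ 1 + \sum_{Q \neq P_N} v_Q(f)\,[\kappa(Q):K] = 0 . \]
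Some place $Q \neq P_N$ must have degree prime to $p$. As $K$ is $p$-closed,
$\kappa(Q) = K$. The function $u$ is regular at $Q$, and so are $y_1,\dots,y_N$,
which are integral over $K[u]$ by~\eqref{e.tower}. Their values $t = u(Q)$ and
$x_r = y_r(Q)$ solve the system. This proves Lemma~\ref{lem.system}, and with it
Theorem~\ref{thm.main}. \qed

\section{An application}
\label{sect.application}

A field $K$ is \emph{large} if every function field in one variable over $K$ with
one place of degree $1$ has infinitely many. Algebraic extensions of large fields
are large~\cite[Proposition 1.2]{pop}. Our argument also proves the following
variant of Theorem~\ref{thm.main}, which is already known for constant
$p$-groups; see \cite[Section 1]{shukla} and the reference given there.

\begin{corollary}
Let $K \supset F$ be a large field. If a $G$-torsor $\tau$ over $K$ is split by a
Galois extension of $p$-power degree, then $\ed_F(\tau) \leqslant 1$.
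\end{corollary}

\begin{proof}
In Section~\ref{sect.system}, the assumption that $K$ is $p$-closed served only to
find a place of degree $1$ other than $P_N$. So Lemma~\ref{lem.system} holds over
every perfect large field of characteristic $p$, and in particular over the
perfect closure of $K$. The proof of the upper bound in Section~\ref{sect.proof}
now applies to $\tau$ without change.
\end{proof}

\end{document}
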